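# How many latent variables connect domain structure to ferroelectric switching? Explicit encoders and matching bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

Encoder-decoder networks can predict a local hysteresis loop from an image of the nearby ferroelectric domains. They assume that a few latent variables carry the relationship, and they learn these variables anew for each data set. Here we derive the latent variables for thermally activated switching in a bounded zone surrounded by an arbitrary frozen domain pattern. In addition to the structure immediately around the tip, $O(\ln^2(1/\delta))$ explicit linear filters of the image determine the full probability distribution of the loop to accuracy $\delta$. The same filters serve for every probe, waveform and pinning landscape within fixed bounds on size, charge, record length and dissipation. No continuous encoder with this property can improve the order of the count, and an encoder confined to a patch has an error floor. The proof rests on a response inequality that bounds the sensitivity of a loop through its dissipation, independently of measurement time, barrier heights and attempt frequencies. We also show that spectrum-to-image translation is exponentially unstable outside the switching zone. All results are analytical.

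**Introduction**

Polarization reversal under a biased tip occupies a small volume, but the fields that control it have long range. Domains far from the tip contribute to the potential and stress at the nucleation site. Switching spectroscopy in piezoresponse force microscopy (PFM) records a loop at every pixel,[1] and so raises the question of how much of the domain image is needed to predict each loop.

Kalinin, Kelley, Vasudevan and Ziatdinov addressed this question with image-to-spectrum (*im2spec*) and spectrum-to-image (*spec2im*) networks.[2] They postulated that the relationship is parsimonious and obtained good predictions for PbTiO₃ through a narrow bottleneck. They interpreted their results as evidence for a nearly bijective correspondence. They also noted that a trained network does not survive a change of probe, scale or orientation.

Later work introduced deep kernel learning,[3] active sampling with quality control,[4] and coupled variational autoencoders.[5] Most recently, Raghavan and Kalinin used genetic search to map the trade-off between error and descriptor length within a data set,[6] and Kalinin analyzed the geometry of learned latent spaces.[7] Analytical theories of PFM loops treat particular nuclei and defects.[8] To our knowledge, none of these studies proves how many latent variables are sufficient or necessary.

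Multipole moments are natural candidates. They compress distant fields in the fast multipole method,[9] and related quantities serve as atomistic descriptors.[10] However, switching is metastable and history dependent, so a small error in the field could have a large effect on the loop. General response bounds control this effect through the number of microscopic jumps,[11] which grows without limit with the waiting time. Bounds in terms of dissipation are known for changes of barriers and of the overall speed,[12-14] and changes of state energies have been bounded in steady states.[15] Exact response identities exist for driven systems.[16] A domain pattern changes both the energies and the barriers of a driven system, and we know of no earlier dissipation bound for that case.

Here we prove such a bound and use it to turn the parsimony postulate into a theorem. We construct an encoder that needs no training, show that its size has the optimal order, and identify where parsimony and invertibility fail.

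**Model**

*Geometry.* The sample is a half-space of permittivity $\varepsilon$, with an insulating surface apart from the tip contact. The contact and everything that switches lie in a half-ball of radius $a$, the active zone. Fix $R>a$ and put $\gamma=a/R$.

We call the structure within distance $R$ the core. A core crossed by a few crystallographic walls is specified by two numbers per wall and discrete domain labels. These parameters are passed directly to the decoder and may affect switching in any way. We hold them fixed below.

The surroundings are an arbitrary frozen image $u(y)\in[-1,1]$ on $R<|y|<\Lambda$, with $\Lambda\ge2R$. Intermediate values represent unresolved mixtures. The pattern carries uncompensated surface charge $\sigma u$ and creates the potential

$$\phi_u(r)=\frac{\sigma}{2\pi\varepsilon}\int\frac{u(y)}{|r-y|}\,d^2y .\tag{1}$$

Its scale is $\phi_0=\sigma R/\varepsilon$. Buried structure, anisotropy and elastic fields are treated later.

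*Kinetics.* The active zone has any finite number of configurations $x$. The waveform has $m$ steps, with biases $V_i$ and arbitrary durations $t_i$. During step $i$ the allowed transitions have rates

$$w_i(x\to x')=e^{\beta[F_i(x)-B_i(x,x')]},\qquad B_i(x,x')=B_i(x',x),\tag{2}$$

where $\beta=1/k_BT$ and attempt frequencies are absorbed in the saddle energies $B_i$. The free energies are

$$F_i(x)=F^0(x)-V_iq_x+\int\phi_u\,d\lambda_x .\tag{3}$$

Here $\lambda_x$ is the charge distribution of configuration $x$, including the charge it induces on the contact, and $q_x$ is its net charge. The last term is the electrostatic interaction with the surroundings, by Green's reciprocity. Each saddle energy has the same form with its own charge distribution.

The term $F^0$ and its saddle counterpart are arbitrary. They can contain wall energy, depolarization and disorder, so nucleation, creep and avalanches are all allowed. Let $Q$ bound the total absolute charge $\|\lambda-\lambda'\|$ of the difference between any two of the distributions.

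The initial law is $p_0(x)\propto\nu(x)e^{-\beta F_0(x)}$, where $F_0$ is the energy at the initial bias and $\nu\ge0$ is fixed. This covers both a prescribed configuration and equilibrium within a metastable basin.

Write $p_i$ for the law after step $i$, $\pi_i\propto e^{-\beta F_i}$ for the Gibbs law, and $D$ for relative entropy. Let $\Sigma$ bound the entropy production for all patterns:

$$\sum_{i=1}^m\big[D(p_{i-1}\|\pi_i)-D(p_i\|\pi_i)\big]\le\Sigma .\tag{4}$$

For a periodic cycle, the left side is $\beta$ times the area of the mean charge-voltage loop. In general it is at most $\sum_i\ln(1/\min\pi_i)$, so $\Sigma$ can be chosen independently of all durations and barriers.

*Measurement.* After each step, a noisy detector returns one of $M\ge2$ values, with probabilities that depend only on the current configuration. Any constant piezoresponse offset due to the frozen surroundings is understood to be subtracted. The $m$ readings form the loop, whose joint law is $P_u$. We compare laws by the total variation distance $d$, the largest difference between the probabilities they assign to an event.

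An *experiment* is any system of this kind with the given bounds $a,Q,m,M,\Sigma$. An encoder $E$ has *accuracy* $\delta$ if every experiment admits a decoder that maps $E(u)$ to a law within $\delta$ of $P_u$, for all $u$. Thus the encoder must transfer between experiments, while the decoder may be refitted. Let $n(\delta)$ be the least number of real outputs of a continuous encoder with accuracy $\delta$.

**Results and Discussion**

In polar coordinates $(\rho,\vartheta)$ around the tip, define

$$z_{jk}(u)=\frac1{2\pi R}\int_R^\Lambda\!\!\int_0^{2\pi}u(\rho,\vartheta)\Big(\frac R\rho\Big)^{j+k}e^{-\mathrm i(j-k)\vartheta}\,d\vartheta\,d\rho,\qquad j,k\ge0.\tag{5}$$

Since $z_{kj}=\bar z_{jk}$, the variables with $j+k\le L$ comprise $n_L=(L+1)(L+2)/2$ real numbers. The variable $z_{00}$ is a bias offset, $z_{10}$ gives the lateral built-in field, and higher orders give its gradients. Their maps over a scan are convolutions of the image with fixed filters.

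**Theorem 1.** *Let $K=\beta Q\phi_0\sqrt{m(\Sigma+m\ln2M)}$. For every $L\ge1$, the $n_L$ variables (5) have accuracy*

$$\delta_L=\frac{2K\gamma^{L+1}}{L(1-\gamma)} .\tag{6}$$

*Their number is optimal up to a constant factor. As $\delta\to0$,*

$$\Big(\frac12-o(1)\Big)\frac{\ln^2(1/\delta)}{\ln^2(9R/a)}\le n(\delta)\le\Big(\frac12+o(1)\Big)\frac{\ln^2(1/\delta)}{\ln^2(R/a)} .\tag{7}$$

We first control the dynamics, and then prove the two bounds.

*Dissipation limits the sensitivity of a loop.* The next result uses the kinetics (2) but not the electrostatic form (3).

**Theorem 2.** *Let the energies depend smoothly on $\theta\in[0,1]$, with (4) valid throughout. Suppose that for each $\theta$ and $i$, all the numbers $\beta\partial_\theta F_i(x)$ and $\beta\partial_\theta B_i(x,x')$ lie in an interval of length $\eta$. Put $S=\Sigma+m\ln2M$. Then every function $f$ of the loop satisfies*

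$$|\partial_\theta\langle f\rangle|\le2\eta\sqrt{mS\,\operatorname{Var}f}.\tag{8}$$

*Consequently $d(P_{\theta=0},P_{\theta=1})\le\eta\sqrt{mS}$.*

We begin with changes of barriers alone. The following lemma adapts known kinetic response bounds[12-14] to a sequence of readings, using the information accounting of Sagawa and Ueda.[17] We may assume that all initial and detector probabilities are positive, since the general case follows by continuity.

**Lemma.** *Take readings at fixed times, and let $I$ be the sum of the logarithms of their numbers of outcomes. There are numbers $S_i\ge0$ with $\sum_iS_i\le\Sigma+I$ that have the following property. If a parameter changes only the rates, with $\partial\ln w_i(x\to x')$ symmetric in $x,x'$ and at most $b_i$ in absolute value, then every function $g$ of the readings satisfies*

$$|\partial\langle g\rangle|^2\le\tfrac12\langle g^2\rangle\sum_ib_i^2S_i .\tag{9}$$

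*Proof.* Let $p(x,Y)$ be the joint law of the current configuration and the readings $Y$ taken so far. Put $\psi=\partial\ln p$ and $J=\langle\psi^2\rangle$. Initially $J=0$. A reading leaves $J$ unchanged, because the detector does not depend on the parameter.

For fixed $Y$ and an allowed pair $\{x,x'\}$, write

$$A=p(x,Y)w(x\to x'),\qquad A'=p(x',Y)w(x'\to x),\qquad\Delta=\psi(x',Y)-\psi(x,Y),$$

and let $b=\partial\ln w(x\to x')$. Differentiating the master equation shows that the transition $x\to x'$ contributes $A(2b\Delta-\Delta^2)$ to $\dot J$. Summing over $Y$ and unordered pairs gives

$$\dot J=\sum\big[2b(A-A')\Delta-(A+A')\Delta^2\big]\le\sum b^2\frac{(A-A')^2}{A+A'}\le\frac{b_i^2}2\sum(A-A')\ln\frac A{A'} .$$

The first inequality maximizes over $\Delta$. The second uses $|\ln(A/A')|\ge2|A-A'|/(A+A')$.

Define $S_i$ as the integral of the last sum over step $i$. By detailed balance, that sum equals

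$$-\frac d{dt}\big[D(p_t\|\pi_i)+\mathcal I_t\big],$$

where $p_t$ is the law of $x$ and $\mathcal I_t$ is the mutual information between $x$ and $Y$. This information starts at zero and stays nonnegative. Each reading raises it by at most the logarithm of the number of outcomes. Hence $\sum_iS_i\le\Sigma+I$.

At the final time, $J\le\frac12\sum_ib_i^2S_i$. Since $\partial\langle g\rangle=\langle g\psi\rangle$, the Cauchy-Schwarz inequality gives (9). ∎

A change of state energies is not symmetric, so the lemma does not apply to it directly. We will express it as a uniform change of speed, observed with one fictitious binary reading per step.

*Proof of Theorem 2.* Fix $\theta$ and normalize $f$ to have mean zero and variance one there. Adding a common constant to all energies and barriers of a step changes nothing. We may therefore assume that $U_i=\beta\partial_\theta F_i$ and $\beta\partial_\theta B_i$ are at most $\eta/2$ in absolute value. The derivative of $\langle f\rangle$ has three contributions.

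*Initial law.* Its logarithmic derivative is $\langle U_0\rangle-U_0$, so it contributes at most $\eta/2$.

*Barriers.* The lemma with $b_i=\eta/2$ bounds their contribution by $\eta\sqrt{S/8}$.

*State energies.* Consider step $i$, with duration $t$ and generator $W$, whose rows are indexed by the current configuration. Regard $U=U_i$ as a diagonal matrix. The state energies change $W$ by $UW$. By Duhamel's formula, the resulting change of $e^{tW}$ is

$$\int_0^te^{sW}UWe^{(t-s)W}ds=\frac{\partial}{\partial t}\int_0^te^{sW}Ue^{(t-s)W}ds-e^{tW}U .$$

With $G_\tau=e^{\tau tW}Ue^{(1-\tau)tW}$, the right side equals

$$\int_0^1\big[(G_\tau-e^{tW}U)+t\,\partial_tG_\tau\big]\,d\tau .\tag{10}$$

Insert (10) in place of $e^{tW}$ in the expression for $\langle f\rangle$. Let $x_{i,\tau}$ be the configuration a fraction $\tau$ of the way through step $i$. The first term gives

$$\big\langle[U_i(x_{i,\tau})-U_i(x_{i,1})]f\big\rangle,$$

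which is at most $\eta$ in absolute value. The second term is the derivative of $\langle U_i(x_{i,\tau})f\rangle$ with respect to the logarithm of a factor multiplying all rates in step $i$.

For fixed $\tau$, add a reading $\xi_i=\pm1$ at fraction $\tau$ of every step, with conditional mean $2U_i(x_{i,\tau})/\eta$. These readings do not disturb the dynamics, and

$$\langle U_i(x_{i,\tau})f\rangle=\tfrac\eta2\langle\xi_if\rangle .$$

The enlarged record has $I=m\ln2M$. Multiplying all rates in one step is a symmetric change, with $b_i=1$ in that step and zero in the others. The lemma, applied to $g=\xi_if$, bounds the second term by $\eta\sqrt{S_i/8}$. All steps use the same enlarged record, so $\sum_i\sqrt{S_i}\le\sqrt{mS}$.

Integrating over $\tau$ and adding the contributions, we obtain

$$|\partial_\theta\langle f\rangle|\le\eta\Big[\tfrac12+m+(1+\sqrt m)\sqrt{S/8}\Big].$$

Since $S\ge m\ln4$, the bracket is at most $\big(3/(2\sqrt{\ln4})+1/\sqrt2\big)\sqrt{mS}<2\sqrt{mS}$. This proves (8). The indicator of an event has variance at most $1/4$, so integration over $\theta$ gives the bound on $d$. ∎

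The power of $\Sigma$ cannot be lowered. Consider a wall hopping along a long chain with forward rate $2e^h$ and backward rate $e^h$. Its displacement after time $t$ has mean $e^ht$ and variance $3e^ht$, and $\Sigma=O(t)$. By the central limit theorem, changing $h$ from $0$ to $t^{-1/2}$ changes the probability of ending beyond site $t$ by an amount bounded away from zero. We do not claim that the dependence on $m$ is optimal.

*Proof of the upper bound in Theorem 1.* Let $\omega$ be the angle between $r$ and $y$. The Legendre expansion is

$$\frac1{|r-y|}=\sum_{l\ge0}\frac{|r|^l}{\rho^{l+1}}\mathsf P_l(\cos\omega).$$

As a function of $\vartheta$, the factor $|r|^l\mathsf P_l(\cos\omega)$ contains only the frequencies $-l,-l+2,\dots,l$. Write it as $\sum_{j+k=l}h_{jk}(r)e^{-\mathrm i(j-k)\vartheta}$. Because $|\mathsf P_l|\le1$, these Fourier coefficients satisfy $|h_{jk}(r)|\le|r|^l$. Equation (1) becomes

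$$\phi_u(r)=\phi_0\sum_{j,k}z_{jk}(u)\,h_{jk}(r/R).\tag{11}$$

In the active zone $|h_{jk}(r/R)|\le\gamma^{j+k}$. Moreover, (5) gives $|z_{jk}|\le1/(j+k-1)$ for $j+k\ge2$.

Join two patterns by the segment $(1-\theta)u+\theta u'$. By (3), Theorem 2 applies with $\eta=\beta Q\max|\phi_u-\phi_{u'}|$, where the maximum is over the active zone. Summing the geometric tail of (11) gives

$$d(P_u,P_{u'})\le K\sum_{j+k\le L}\gamma^{j+k}|z_{jk}(u)-z_{jk}(u')|+\delta_L .\tag{12}$$

A decoder that returns the law of any one pattern with the given latent values therefore has error at most $\delta_L$. Solving $\delta_L\le\delta$ for $L$ gives the upper bound in (7). ∎

Equation (12) also bounds the effect of errors in the measured latent variables.

*Proof of the lower bound in Theorem 1.* We use the antipodal method of DeVore, Howard and Micchelli.[18] It rests on the Borsuk-Ulam theorem: a continuous map from the unit sphere of an $N$-dimensional normed space to $\mathbb R^n$, with $n<N$, takes equal values at some pair of opposite points.

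The test experiment is a two-state cell whose states differ by a charge $Q$ at a point $r$ of the active zone. For $r$ on the surface, it idealizes a small nucleus under a sharp apex at $r$. Take equal $F^0$, zero bias, an equilibrium start and exact readings. The cell produces no entropy, and its first reading has occupation probability $1/(1+e^{\beta Q\phi_u(r)})$. If $E(u)=E(-u)$, one decoded law must approximate both $P_u$ and $P_{-u}$. Hence

$$\delta\ge\tfrac12\tanh\big(\tfrac12\beta Q\max|\phi_u|\big).\tag{13}$$

It remains to find an $n_L$-dimensional space of patterns whose unit vectors all have potentials that are not too small.

Identify the surface with the complex plane. Consider the real-valued polynomials

$$g(\zeta)=\sum_{j+k\le L}g_{jk}\zeta^j\bar\zeta^k,$$

normalized so that $\max|g|=1$ on the annulus $\frac12\le|\zeta|\le1$. Set $u(y)=g(R/y)$ for $R<|y|<2R$, and $u=0$ elsewhere. With $\zeta=se^{\mathrm i\alpha}$, equation (5) reads

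$$z_{jk}=\int g\,\zeta^j\bar\zeta^k\,d\mu,\qquad d\mu=\frac{ds\,d\alpha}{2\pi s^2},$$

where $\mu$ is a probability measure on the annulus. Below, $c$ denotes positive absolute constants.

First we bound the coefficients. For fixed $\alpha$, write $g(se^{\mathrm i\alpha})=e(s^2)+s\,o(s^2)$. Comparing $s$ with $-s$ gives $|e|\le1$ and $|o|\le2$ on $[\frac14,1]$. Bernstein's growth inequality states that a polynomial of degree $N$ bounded by one on $[-1,1]$ is bounded by $(|v|+\sqrt{|v|^2+1})^N$ at any complex $v$. Take $v=(8s^2-5)/3$. For complex $s$ with $|s|=1$ we have $|v|\le13/3$, so the base is less than $9$. The polynomial in $s$ is therefore bounded there by $3^L+2\cdot3^{L-1}<2\cdot3^L$. Parseval's identity in $\arg s$ and $\alpha$ gives

$$\sum|g_{jk}|^2\le4\cdot9^L .$$

Next, the Markov and Bernstein derivative inequalities give $|\partial_sg|\le4L^2$ and $|\partial_\alpha g|\le L$ on the annulus. Thus $|g|\ge\frac12$ on a coordinate rectangle with sides $1/(16L^2)$ and $1/(2L)$ that contains a maximum of $|g|$. It follows that

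$$\sum g_{jk}z_{jk}=\int g^2d\mu\ge cL^{-3}.$$

By the Cauchy-Schwarz inequality,

$$\sum_{j+k\le L}|z_{jk}|^2\ge cL^{-6}9^{-L}.\tag{14}$$

Finally, for $r$ on the surface, expand $|1-r/y|^{-1}=(1-r/y)^{-1/2}(1-\bar r/\bar y)^{-1/2}$. This gives $h_{jk}(r)=c_jc_kr^j\bar r^k$, with $c_j=4^{-j}\binom{2j}j\ge1/(2j+1)$. Integrating (11) against $g$ yields

$$\max|\phi_u|\ge\int g(\zeta)\,\phi_u(a\bar\zeta)\,d\mu=\phi_0\sum_{j,k\ge0}c_jc_k\gamma^{j+k}|z_{jk}|^2 .$$

Every term is nonnegative, and $c_jc_k\ge(L+1)^{-2}$ when $j+k\le L$. With (14),

$$\max|\phi_u|\ge c\,\phi_0L^{-8}(\gamma/9)^L .\tag{15}$$

A continuous encoder with fewer than $n_L$ outputs identifies some pair $\pm u$ in this family. By (13) and (15), its error is at least a constant times $L^{-8}(\gamma/9)^L$. Taking the largest $L$ for which this exceeds $\delta$ proves the lower bound in (7). ∎

*Buried structure and elastic fields.* If the surroundings may contain buried charge, the leading constant can be found exactly. Let $u$ describe a volume charge $\varrho u$, with $|u|\le1$, in the half-shell $R<|y|<\Lambda$. Then

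$$n(\delta)=\Big(\frac12+o(1)\Big)\frac{\ln^2(1/\delta)}{\ln^2(R/a)} .\tag{16}$$

To prove this, reflect the charge evenly through the surface. The degree-$l$ term of its potential is a harmonic polynomial that is even in the depth coordinate, and such polynomials form a space of dimension $l+1$. For $l\ge3$, the Legendre expansion bounds this term by $(\varrho R^2/\varepsilon)\gamma^l/(l-2)$. Theorem 2 gives the upper bound as before.

For the lower bound, take $u$ on $R<|y|<2R$ to be a combination of even spherical harmonics of degree at most $L$, with $\max|u|=1$. By the addition theorem, its root mean square over directions is at least $1/(L+1)$. The potential on $|r|=a$ multiplies the degree-$l$ component by

$$\frac{\varrho R^2\gamma^l}{\varepsilon(2l+1)}\int_1^2s^{1-l}ds\ge\frac{\varrho R^2\gamma^l}{4\varepsilon(l+1)^2}.$$

Orthogonality gives $\max|\phi_u|\ge\varrho R^2\gamma^L/[4\varepsilon(L+1)^3]$. The Borsuk-Ulam theorem and (13) complete the proof of (16).

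Ferroelastic domains, such as the *a/c* domains of PbTiO₃, also act through stress. The upper bound keeps its order in this setting.

**Proposition 3.** *Let $\Psi$ collect the potential and the three displacements produced by frozen sources outside the half-ball of radius $R$. Suppose that this half-ball is a homogeneous linear piezoelectric with positive definite elastic and dielectric tensors and a traction-free, insulating surface. Assume that $\Psi$ is uniformly bounded there in the Sobolev norm $H^1$. Let it enter (3) through charge and force distributions of bounded total variation. Then the $4n_L$ Taylor coefficients of order at most $L$ of its surface values at the origin have accuracy $Ce^{-cL}$, with $C,c>0$ independent of $L$.*

*Proof.* Let $\Psi$ now be the difference of two fields with equal coefficients. Reversing the sign of the electric equation makes the piezoelectric coupling antisymmetric. Korn's inequality then makes the variational problem coercive up to an $L^2$ term.

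The $4\times4$ matrix multiplying the normal derivative in the boundary conditions has a positive definite symmetric part, so it is invertible. The same matrix multiplies the second normal derivative in the field equations. By induction, every derivative at the origin is a combination of tangential derivatives of the same order. All derivatives of order at most $L$ therefore vanish there.

For homogeneous coercive problems with constant coefficients and a flat boundary, analytic regularity gives $|\partial^\alpha\Psi|\le A^{|\alpha|+1}|\alpha|!\,\|\Psi\|_{H^1}$ on any smaller half-ball, with $A$ independent of $\Psi$ and $\alpha$.[19] For $r$ in the active zone, $s\mapsto\Psi(sr)$ thus extends holomorphically, with a uniform bound, to a fixed convex neighborhood of $[0,1]$. It has a zero of order at least $L+1$ at $s=0$. Map the neighborhood conformally onto the unit disc, fixing zero. The Schwarz lemma gives $|\Psi(r)|\le Ce^{-cL}$, and Theorem 2 completes the proof. ∎

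*When a handful of variables is enough.* Total variation is a demanding criterion, because it counts shifts of the loop as small as its thermal jitter. For illustration, with $K=10^{10}$ and $R=4a$, equation (6) requires 190 variables for $\delta=0.01$. Far fewer are needed if a small voltage shift is acceptable and switching proceeds through a single growing domain.

Suppose that the configurations form a chain of nested domains, with a prescribed initial member and a mean signal that increases along the chain. Suppose also that $\|\Delta\lambda\|\le\kappa\,\Delta q$ for each increment along the sequence of wells and saddles. If $u$ and $u'$ share the variables (5) up to order $L$, then the mean loop of $u'$ lies between the two mean loops of $u$ obtained by offsetting the whole waveform by $\pm\Delta V$, where

$$\Delta V=\frac{2\kappa\phi_0\gamma^{L+1}}{L(1-\gamma)} .\tag{17}$$

Indeed, (11) gives $|\phi_u-\phi_{u'}|\le\Delta V/\kappa$. Each logarithmic rate therefore changes by at most $\beta\,\Delta q\,\Delta V$, which is the change produced by the offset. Two chains with ordered growth rates and oppositely ordered shrinkage rates can be coupled so that they never cross. They move independently when apart and share as many jumps as possible when together. This is the stochastic form of the no-passing rule,[20] and it proves the claim.

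For $R=4a$, three, six and ten variables give $\Delta V=\kappa\phi_0/6$, $\kappa\phi_0/48$ and $\kappa\phi_0/288$, at any temperature.

*Limits of image-spectrum translation.* Three consequences follow for existing workflows.

First, an encoder confined to a patch, as in Refs. 2–4 and 6, has a worst-case error floor. Suppose that it reads only $|y|\le b$, with $R\le b\le\Lambda/2$. It cannot distinguish the two patterns equal to $\pm1$ on $b<|y|<2b$ and zero elsewhere. Their potentials at the origin are $\pm\sigma b/\varepsilon$, so (13) gives $\delta\ge\frac12\tanh(\beta Q\sigma b/2\varepsilon)$ for any network size and training set. The variables (5) remove this floor. A large error of a patch-based *im2spec* model can thus reflect ordinary long-range coupling, which should be excluded before the error is attributed to a new mechanism.

Second, *spec2im* is exponentially unstable outside the core. The pattern $u=\operatorname{sign}\cos((L+1)\vartheta)$ has $z_{jk}=0$ for all $j+k\le L$. Reversing all its domains changes the law of the loop by at most $\delta_L$. With $N$ independent loops, no method can distinguish the two equally likely patterns with probability above $(1+N\delta_L)/2$. Recovering such detail from a single loop must rely on prior correlations in the domain pattern.

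Third, some restriction on the core is necessary. If arbitrary frozen surface charge is also allowed within $|y|<a$, then $n(\delta)$ is at least of order $\delta^{-2}$. To see this, place $n+1$ disjoint discs of radius $h\ge ca/\sqrt{n+1}$ in that region, and let $u$ be constant on each disc and zero elsewhere. An encoder with $n$ outputs identifies some pair $\pm u$ with $|u|=1$ on at least one disc. Let $\chi\ge0$ be a smooth bump scaled to the ball of radius $h$ around its center. Poisson's equation for the evenly reflected potential gives

$$\frac{2\sigma}\varepsilon\int\chi\,d^2y=\Big|\int\phi_u\nabla^2\chi\,d^3r\Big|\le Ch\max|\phi_u| .$$

Hence $\max|\phi_u|\ge c\sigma h/\varepsilon$, and (13) proves the claim. Parsimony of the surroundings follows from the field equations and the dissipation bound, whereas parsimony of the core requires simple domain geometry.

*Scope.* The filters do not depend on the probe. A rotation of the image only changes the phases of the $z_{jk}$, and a change of magnification is absorbed by specifying $R$ in physical units. The decoder must still be fitted for each experiment, and the input is the domain pattern after correction for image formation. The lower bounds concern encoders that transfer across all experiments, so a single experiment may need fewer variables. The theory does not cover walls that move outside the active zone, or surroundings whose susceptibility depends on the pattern. No measurements or simulations are reported, and we make no claim about test errors on existing data sets.

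**Conclusion**

We have shown that a frozen domain pattern acts on local, thermally activated switching through $\Theta(\ln^2(1/\delta))$ transferable latent variables. They are explicit filters of the image, they determine the full statistics of the loop, and no continuous encoder can improve the order of their number. This establishes the parsimony assumed by *im2spec* within a broad physical model, and it sets limits on patch-based prediction and on *spec2im*. The underlying response inequality requires only stepwise driving and detailed balance at fixed bias, so it also applies to other spectroscopies of activated processes, such as charge trapping and magnetic switching.
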